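\documentclass[10pt]{amsproc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\title[Cantor sets in general position]{SUMS AND PRODUCTS OF TWO CANTOR SETS\\ IN GENERAL POSITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ and $L$ be Cantor sets whose Hausdorff dimensions add up to more than one. We prove that $K+g(L)$ and $K\cdot g(L)$ contain intervals for almost every polynomial $g$ of sufficiently high degree. No thickness, self-similarity or regularity is assumed, and we show that no fixed degree works for all pairs. More generally, a Borel set of dimension greater than $m$ has an image with non-empty interior under almost every polynomial map to $\R^m$ of high degree. For linear maps the known threshold is $2m$. We also show that two compact sets in $\R^d$ whose dimensions add up to more than $d$ can be perturbed so that their intersection survives all small smooth deformations.
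\end{abstract}
\maketitle

\section{Introduction}
\subsection{Intervals in sums and products of Cantor sets}

Whether the sum of two Cantor sets contains an interval is a basic question in the theory of continued fractions \cite{Hall}, of homoclinic bifurcations \cite{Newhouse}, \cite{PT}, and of quasicrystals \cite{DG}. The Labyrinth model \cite{T2} leads to the same question for products.

The classical sufficient condition is given by Newhouse's Gap Lemma \cite{Newhouse}: $K+L$ contains an interval if the thicknesses satisfy $\tau(K)\tau(L)>1$. Astels \cite{Astels} extended it to several sets. Takahashi \cite{T1} found the optimal thickness conditions for $K\cdot L$ to be an interval when the factors contain the origin. He asked what happens for middle-$\alpha$ sets, for dynamically defined sets, and for three or more factors.

Thickness conditions are far from necessary. The natural obstruction is the Hausdorff dimension, which we denote by $\dim$. If $\dim(K\times L)<1$, then every smooth real function maps $K\times L$ to a null set. Recall also that $\dim(K\times L)\ge\dim K+\dim L$. Palis conjectured that for generic dynamically defined Cantor sets the sum either is null or contains an interval. Moreira and Yoccoz \cite{MY} proved this by finding stable intersections for an open and dense set of pairs with $\dim K+\dim L>1$. Related results are known for homogeneous Cantor sets \cite{T3} and for random sets \cite{SS}. Recently Algom, Rodriguez Hertz and Wang \cite{ARW} obtained positive measure for prescribed nonlinear pairs. All these works use the dynamics or the randomness that generates the sets.

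For sets with no such structure, the main tool is the following theorem. Part (1) is due to Marstrand \cite{Marstrand} and Mattila, and part (2) to Falconer--O'Neil \cite{FO} and Peres--Schlag \cite{PS}. See \cite{Mattila}.

\begin{thm}\label{classical}
Let $A\subset\R^n$ be a Borel set. For almost every linear map $g:\R^n\to\R^m$,
\begin{itemize}
\item[(1)] $g(A)$ has positive measure if $\dim A>m$;
\item[(2)] $g(A)$ has non-empty interior if $\dim A>2m$.
\end{itemize}
\end{thm}

For $m=1$, Besicovitch sets show that the number $2$ in part (2) cannot be lowered. Since $\dim(K\times L)\le2$, part (2) says nothing about two Cantor sets. Some progress has been made for nonlinear maps. Borges, Foster, Ou and Palsson \cite{BFOP} showed that a planar set of dimension greater than $7/4$ has a pinned distance set containing an interval. Keleti, M\'ath\'e and Zindulka \cite{KMZ} showed that a compact set of dimension greater than $m$ can be mapped onto $[0,1]^m$ by a specially constructed Lipschitz map. Jung and Lai \cite{JL} constructed, for any given Cantor set, a second one for which the sum has interior points. Typical smooth maps are known to preserve dimension \cite{HK}.

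In this paper we show that, for typical nonlinear maps, interior points appear as soon as the dimension exceeds $m$.

\subsection{Main results}
We write $\cP_D(n,m)$ for the space of polynomial maps $\R^n\to\R^m$ of degree at most $D$, and $\cP_D=\cP_D(1,1)$. ``Almost every'' refers to Lebesgue measure on the coefficients. The letters $k$ and $D$ denote positive integers.

\begin{thm}\label{main}
Let $K,L\subset\R$ be Cantor sets, or arbitrary Borel sets. Suppose that
\begin{equation*}
\dim(K\times L)>1+\frac1k \quad\text{and}\quad D\ge 2k-1.
\end{equation*}
Then, for almost every $g\in\cP_D$, both $K+g(L)$ and $K\cdot g(L)$ contain an interval. In particular, if $\dim K+\dim L>1$, this holds for all large $D$.

Furthermore, for every $D$ there exist a Cantor set $K$ of positive measure and a Cantor set $L$ with $\dim L\ge 1/(23D^2)$ such that
\begin{itemize}
\item[(1)] $K+g(L)$ has empty interior for every $g\in\cP_D$;
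\item[(2)] $K\cdot g(L)$ has empty interior for almost every $g\in\cP_D$.
\end{itemize}
\end{thm}

The polynomial $g$ may be taken arbitrarily close to the identity. So, outside the critical case $\dim(K\times L)=1$, the dichotomy conjectured by Palis holds for every pair of Cantor sets after a typical small change of coordinate in one of them. The statement on sums is a special case of the following.

\begin{thm}\label{projection}
Let $E\subset\R^m\times\R^n$ be a Borel set and let $\sigma\ge0$. Suppose that
\begin{equation*}
\dim E>m+\frac mk+\sigma\quad\text{and}\quad D\ge2k-1.
\end{equation*}
Then, for almost every $g\in\cP_D(n,m)$, there is a ball $B\subset\R^m$ such that for every $t\in B$ the set
$\{(x,y)\in E: x+g(y)=t\}$
is non-empty and has dimension at least $\sigma$.
\end{thm}

The case $k=1$ recovers the threshold $2m$ of Theorem \ref{classical}. Cubic maps lower it to $3m/2$, quintic maps to $4m/3$, and so on. Taking $E=\{(f(y),y):y\in A\}$, we obtain

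\begin{cor}\label{prevalent}
Let $A\subset\R^n$ be a Borel set with $\dim A>m$. Then there is $D$ such that, for every continuous $f:\R^n\to\R^m$ and almost every $g\in\cP_D(n,m)$, the set $(f+g)(A)$ has non-empty interior. In particular, the smooth maps under which the image of $A$ has non-empty interior are prevalent in the sense of \cite{HSY}.
\end{cor}

An important feature of the Gap Lemma is that its conclusion survives perturbations. This feature can also be obtained from dimension alone.

\begin{thm}\label{stable}
Let $K,L\subset\R^d$ be compact sets with $\dim(K\times L)>d$, and let $r\ge1$ be an integer. Then there is an integer $R$ with the following property. There exist $C^r$ diffeomorphisms $G$ of $\R^d$, arbitrarily $C^r$-close to translations, such that
\begin{equation*}
\Phi(K)\cap G(L)\ne\emptyset
\end{equation*}
for every map $\Phi$ that is sufficiently $C^R$-close to the identity.

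Furthermore, there exist Cantor sets $K,L\subset\R$ of dimension $1$ for which one cannot take $R=r$, whatever $r$ is.
\end{thm}

The usual way to find interior points is to prove that a projected measure has a continuous density. We do not attempt this. At each resolution we cut the set into small pieces, and we call a piece bad at $t$ if its contribution to the density at $t$ is still changing. The second moment estimate behind Theorem \ref{classical} shows that a given piece is rarely bad, but it is too weak to cover all $t$ at once. However, a polynomial of degree $2k-1$ acts almost independently on $k$ distant pairs of points. It follows that for \emph{every} $t$ only boundedly many pieces are bad. We discard these pieces, in a way that depends on $t$, and show that some mass survives.

Several ingredients have precedents. The second moment estimate is that of Peres and Schlag \cite{PS}. Independent perturbations at distant places are used to beat a union bound in \cite{MY} and \cite{SS}. Treating separated pieces by a multilinear estimate is in the spirit of \cite{BG}, and bad parts of a measure are discarded in \cite{GIOW}. Random diffeomorphisms are applied to arbitrary fractal sets in \cite{Ekstrom}.

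\subsection{Structure of this paper}
Section \ref{prelim} contains the definitions and the key lemma, a deterministic criterion for an equation to have a solution in a fractal set. In section \ref{estimates} we estimate the number of bad pieces. Theorems \ref{main} and \ref{projection} are proved in section \ref{proofs}. Section \ref{other} deals with three or more Cantor sets and with Baire category. Theorem \ref{stable} is proved in section \ref{intersections}, and section \ref{open} lists open problems.

\section{Preliminaries}\label{prelim}

In this section and the next, $E\subset\R^N$ is a compact set carrying a probability measure $\mu$ with
\begin{equation}\label{frostman}
\mu(B(z,\delta))\le C\delta^s\qquad(z\in\R^N,\ \delta>0),
\end{equation}
where $m<s\le N$. By Frostman's lemma, every Borel set of dimension greater than $s$ contains such a set $E$. A \emph{cube of level $l$} is a non-empty intersection of $E$ with a half-open dyadic cube of side $2^{-l}$, $l\ge0$. There are at most $C2^{Nl}$ of them. The constant $C$ may change from line to line. We also fix a constant $\Lambda\ge1$.

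\begin{dfn}
A \emph{position} is a map $h=(u,v):E\to\R^m\times\R^n$ such that $|h|\le\Lambda$ and
\begin{equation*}
\Lambda^{-1}|z-z'|\le|h(z)-h(z')|\le\Lambda|z-z'|\qquad(z,z'\in E).
\end{equation*}
We give the set of positions the uniform metric. A continuous map $g:\R^n\to\R^m$ \emph{meets} $h$ if the function
$F=g\circ v-u$
has a zero in $E$.
\end{dfn}

For example, let $E\subset K\times L$. If $g$ meets $(x,y)\mapsto(t-x,y)$, then $t\in K+g(L)$. If $g$ meets $(x,y)\mapsto(t/x,y)$, then $t\in K\cdot g(L)$.

Fix a real Schwartz function $\varphi$ on $\R^m$ whose Fourier transform $\widehat\varphi(\xi)=\int e^{-i\xi\cdot w}\varphi(w)\,dw$ equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put
$\varphi_j(w)=2^{jm}\varphi(2^jw)$ and $\psi_j=\varphi_{j+1}-\varphi_j$.
Then $\widehat{\psi_j}$ is uniformly bounded and supported in $2^j\le|\xi|\le2^{j+2}$, and
\begin{equation}\label{decay}
|\varphi_j(w)|+|\psi_j(w)|\le C_p\,2^{jm}(1+2^j|w|)^{-p}\quad\text{for every }p>0.
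\end{equation}
Given $g$, $h$ and a Borel set $A\subset E$, write
\begin{equation*}
M_j(A)=\int_A\varphi_j(F)\,d\mu,\qquad X_j(A)=M_{j+1}(A)-M_j(A)=\int_A\psi_j(F)\,d\mu.
\end{equation*}
We use two parameters $\gamma$ and $\epsilon$, to be chosen later, which always satisfy
\begin{equation}\label{parameters}
0<\gamma<\min\{1,s-m\},\qquad 0<\epsilon\le\frac{\gamma}{2N}.
\end{equation}
Put $l_j=\lfloor\epsilon j\rfloor$. There are at most $C2^{\gamma j/2}$ cubes of level $l_j$.

\begin{dfn}
A cube $Q$ of level $l_j$ is \emph{$j$-bad} if some cube $Q'\subset Q$, of level between $l_j$ and $j$ inclusive, satisfies $|X_j(Q')|>2^{-\gamma j}$. It is \emph{weakly $j$-bad} if the same holds with $2^{-\gamma j-1}$ in place of $2^{-\gamma j}$.
\end{dfn}

The following is the key lemma. It assumes no bound on the size of $X_j$ on the bad cubes.

\begin{lem}\label{key}
There is a constant $C_0$, independent of $g$, $h$ and $J$, such that $g$ meets $h$ whenever the following three conditions hold:
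\begin{itemize}
\item[(1)] for $l_J\le j<J$ there is no $j$-bad cube;
\item[(2)] for every $j\ge J$ there are at most $2^{\gamma l_j/2}$ cubes that are $j$-bad;
\item[(3)] $|M_J(E)|>C_02^{-\gamma\epsilon J/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $E_J=E$. For $j\ge J$, let $E_{j+1}$ be obtained from $E_j$ by removing the $j$-bad cubes. Both $E_j$ and $E_{j+1}$ are unions of cubes of level $l_j$, and
\begin{equation}\label{step}
M_{j+1}(E_{j+1})-M_j(E_j)=X_j(E_{j+1})-M_j(E_j\setminus E_{j+1}).
\end{equation}
No cube of level $l_j$ in $E_{j+1}$ is $j$-bad. Hence $|X_j(E_{j+1})|\le C2^{-\gamma j/2}$.

To estimate the last term, let $Q\subset E_j$ be a cube of level $l=l_j$. By \eqref{frostman},
\begin{equation*}
|M_l(Q)|\le C2^{lm}\mu(Q)\le C2^{-\gamma l}.
\end{equation*}
Let $l\le i<j$. The cube of level $l_i$ containing $Q$ is not $i$-bad. For $i<J$ this follows from (1), and for $i\ge J$ it follows from $Q\subset E_j\subset E_{i+1}$. Since $l_i\le l\le i$, we get $|X_i(Q)|\le2^{-\gamma i}$. Therefore
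\begin{equation*}
|M_j(Q)|\le|M_l(Q)|+\sum_{i=l}^{j-1}|X_i(Q)|\le C2^{-\gamma l}.
\end{equation*}
Together with (2), this gives $|M_j(E_j\setminus E_{j+1})|\le C2^{-\gamma l_j/2}$.

Summing \eqref{step}, we find a constant $C_0$ such that
\begin{equation*}
|M_j(E_j)-M_J(E)|\le C_02^{-\gamma\epsilon J/2}\qquad(j\ge J).
\end{equation*}
By (3), $M_j(E_j)$ does not tend to $0$. If $F$ had no zero in the compact set $E$, then $\varphi_j(F)$ would tend to $0$ uniformly by \eqref{decay}, a contradiction.
\end{proof}

If there are no weakly $j$-bad cubes for large $j$, then $|X_j(E)|\le C2^{-\gamma j/2}$ for large $j$, so $M_j(E)$ converges.

\begin{dfn}
A position is \emph{nice for $g$} if it has no weakly $j$-bad cubes for large $j$, and $\lim_jM_j(E)\ne0$. A set $\cH$ of positions is \emph{controlled by $g$} if there is $j_0$ such that, for all $j\ge j_0$ and all $h\in\cH$, at most $2^{\gamma l_j/2}$ cubes are $j$-bad.
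\end{dfn}

\begin{cor}\label{criterion}
Suppose that $\cH$ is controlled by $g$ and that $h_0\in\cH$ is nice for $g$. Then $g$ meets every $h\in\cH$ that is sufficiently close to $h_0$.
\end{cor}

\begin{proof}
Take $J\ge j_0$ so large that $h_0$ satisfies (3) and has no weakly $j$-bad cubes for $j\ge l_J$. Conditions (1) and (3) involve finitely many integrals, and these depend continuously on $h$. So both conditions hold for all $h$ near $h_0$. Condition (2) holds throughout $\cH$.
\end{proof}

\section{Estimates of the number of bad cubes}\label{estimates}

Put $\Lambda_1=\sqrt n+\Lambda\sqrt N$. For every position $(u,v)$ and every cube $Q$ of level $l$, the set $2^lv(Q)$ lies in an open ball of radius $\Lambda_1$ centered at a point of $\Z^n$. We consider two kinds of random maps $g$. The second is needed only for Theorem \ref{stable}.

\begin{itemize}
\item[(P)] $g\in\cP_D(n,m)$, and the law of its coefficients has a smooth compactly supported density. In this case we call $k$ \emph{admissible} if $2k-1\le D$.
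\item[(S)] $m=n$, and for some $\eta>0$ and some integer $r\ge1$,
\begin{equation}\label{series}
g(y)=y+\eta\sum_{l\ge0}2^{-(r+1)l}\sum_{p\in\Z^n}\chi(2^ly-p)\,Z_{l,p}(2^ly-p).
\end{equation}
Here $\chi$ is smooth, equals $1$ on $B(0,\Lambda_1)$, and vanishes outside $B(0,2\Lambda_1)$. The $Z_{l,p}$ are independent random affine maps of $\R^n$ with a common smooth compactly supported density. In this case every $k$ is \emph{admissible}.
\end{itemize}

In case (S), $g$ is of class $C^r$ and $\|g-\mathrm{id}\|_{C^r}\le C\eta$. In both cases there is a non-random constant $R_0\ge1$ that bounds $g$ and its derivative on the ball $|y|\le\Lambda$. From now on constants may depend on the law of $g$.

We begin with an estimate for $k$ pairs of points.

\begin{lem}\label{pairs}
Let $Z$ be a random vector with a smooth compactly supported density. Let $\Gamma$ be a linear map onto $(\R^m\times\R^m)^k$ with a right inverse of norm at most $H$, where $H\ge1$. Suppose that $(a_i,b_i)_{i=1}^k$ differs from $\Gamma Z$ by a constant, and that $|a_i|,|b_i|\le R_0$ almost surely. Then, for all $x_i,x_i'\in\R^m$ and $d_i\ge0$,
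\begin{multline*}
\Big|\EE\prod_{i=1}^k\psi_j(a_i-x_i)\,\psi_j(a_i+d_ib_i-x_i')\Big|\\
\le CH^{k(2m+N+1)}\prod_{i=1}^k\frac{2^{jm}}{(1+2^jd_i+2^j|x_i-x_i'|)^{N+1}},
\end{multline*}
where $C$ depends only on $k,m,N,R_0,\varphi$ and the law of $Z$.
\end{lem}

\begin{proof}
We have $|\Gamma^*\zeta|\ge|\zeta|/H$. So the characteristic function of $(a_i,b_i)_i$ is bounded by $C_p(1+|\zeta|/H)^{-p}$ for every $p$, and this random vector has a smooth density.

Fix $\omega_0\in C_c^\infty(\R^m\times\R^m)$ that equals $1$ where $|a|,|b|\le R_0$ and vanishes where $|b|>2R_0$. The density does not change when multiplied by $\prod_i\omega_0(a_i,b_i)$. By Fourier inversion, it is therefore enough to prove the following bound for $\omega(a,b)=\omega_0(a,b)e^{i\zeta\cdot(a,b)}$, $\zeta\in\R^{2m}$:
\begin{equation}\label{single}
\Big|\iint\psi_j(a-x)\psi_j(a+\delta b-x')\,\omega(a,b)\,da\,db\Big|
\le\frac{C(1+|\zeta|)^{N+1}2^{jm}}{(1+2^j\delta+2^j|x-x'|)^{N+1}}.
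\end{equation}
Here $\delta\ge0$ stands for one of the numbers $d_i$.

\smallskip\noindent
Case 1) Suppose that $|x-x'|\ge4R_0\delta$. By \eqref{decay},
\begin{equation*}
\int|\psi_j(a-x)\psi_j(a+\delta b-x')|\,da\le C2^{jm}(1+2^j|x-x'+\delta b|)^{-N-1}.
\end{equation*}
On the support of $\omega$ we have $|x-x'+\delta b|\ge|x-x'|/2\ge\delta$, and \eqref{single} follows.

\smallskip\noindent
Case 2) Suppose that $|x-x'|<4R_0\delta$. For fixed $a$, integration by parts gives
\begin{align*}
\Big|\int\psi_j(a+\delta b-x')\,\omega(a,b)\,db\Big|
&\le C\int|\widehat{\psi_j}(\xi)|\,\Big|\int e^{i\delta\xi\cdot b}\omega(a,b)\,db\Big|\,d\xi\\
&\le C(1+|\zeta|)^{N+1}2^{jm}(1+2^j\delta)^{-N-1}.
\end{align*}
Since $\int|\psi_j|\le C$, \eqref{single} follows again.
\end{proof}

\begin{dfn}
Let $h=(u,v)$ be a position. Two cubes $Q_1,Q_2$ of level $l$ are \emph{separated} if $\operatorname{dist}(v(Q_1),v(Q_2))\ge4\Lambda_12^{-l}$. For a cube $Q$ of level $l_j$, put
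\begin{equation*}
S_j(Q)=4^{\gamma j+1}\sum_{l=l_j}^{j}\ \sum_{Q'\subset Q\text{ of level }l}X_j(Q')^2.
\end{equation*}
Finally, put
\begin{equation*}
Y_{j,k}(h)=\sum S_j(Q_1)\cdots S_j(Q_k),
\end{equation*}
where the sum runs over all $k$-tuples of pairwise separated cubes of level $l_j$.
\end{dfn}

A weakly $j$-bad cube $Q$ satisfies $S_j(Q)>1$.

\begin{lem}\label{moment}
Let $0<\theta<s-m$. One can choose $\gamma$ and $\epsilon$, depending only on $\theta,s,m,N$ and on $D$ or $r$, and then $j_1$, so that
\begin{equation*}
\EE\,Y_{j,k}(h)\le2^{-\theta jk}
\end{equation*}
for all $j\ge j_1$, all positions $h$, and all admissible $k$.
\end{lem}

\begin{proof}
Let $Q_1,\dots,Q_k$ be pairwise separated cubes of level $l=l_j$. We claim that
\begin{equation}\label{tuple}
\EE\prod_{i=1}^kS_j(Q_i)\le\Big(C(j+1)2^{2\gamma j+C_1l-(s-m)j}\Big)^k,
\end{equation}
where $C$ is independent of $j,h,k$, and $C_1$ depends only on $m,N$ and on $D$ or $r$. There are at most $(C2^{Nl})^k$ tuples. So the lemma follows from \eqref{tuple} once $\gamma,\epsilon$ satisfy \eqref{parameters} and $2\gamma+(C_1+N)\epsilon<s-m-\theta$.

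Given $z_i,z_i'\in Q_i$, write $h(z_i)=(x_i,y_i)$, $h(z_i')=(x_i',y_i')$ and $y_i'=y_i+d_ie_i$, where $d_i\ge0$ and $|e_i|=1$. Put
\begin{equation*}
a_i=g(y_i),\qquad b_i=\frac{g(y_i')-g(y_i)}{d_i}.
\end{equation*}
If $d_i=0$, we let $b_i$ be the derivative of $g$ at $y_i$ in the direction $e_i$. Then $|a_i|,|b_i|\le R_0$, and
\begin{equation*}
F(z_i)=a_i-x_i,\qquad F(z_i')=a_i+d_ib_i-x_i'.
\end{equation*}

\smallskip\noindent
Case (P). We show that the linear map $g\mapsto(a_i,b_i)_i$ has a right inverse of norm at most $C2^{4kl}$. Fix $i$ and put
\begin{equation*}
W(y)=\prod_w\frac{(y-w)\cdot(y_i-w)}{|y_i-w|^2},
\end{equation*}
where $w$ runs, with multiplicity, over the $2k-2$ points $y_{i'},y_{i'}'$ with $i'\ne i$. We have $W(y_i)=1$. By separation, $W(y_i')\ge(3/4)^{2k}$ and the coefficients of $W$ are at most $C2^{2kl}$. For $\alpha,\beta\in\R^m$, consider the map
\begin{equation*}
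y\mapsto W(y)\big(\alpha+(e_i\cdot(y-y_i))\beta\big),
\end{equation*}
which has degree at most $2k-1\le D$. For this map $(a_{i'},b_{i'})=0$ when $i'\ne i$, and
\begin{equation*}
(a_i,b_i)=(\alpha,\ c\,\alpha+W(y_i')\beta),
\end{equation*}
where $c$ is a difference quotient or a derivative of $W$. Thus $|c|\le C2^{2kl}$. Solving for $\alpha,\beta$ and summing over $i$ gives the right inverse.

Now write each $X_j(Q')^2$ as a double integral, take the expectation inside, and apply Lemma \ref{pairs}. A pair $(z_i,z_i')$ lies in at most one cube $Q'$ of each level. Also $d_i+|x_i-x_i'|\ge|z_i-z_i'|/\Lambda$, and by \eqref{frostman},
\begin{equation*}
\iint\frac{2^{jm}\,d\mu(z)\,d\mu(z')}{(1+2^j|z-z'|)^{N+1}}\le C2^{-(s-m)j}.
\end{equation*}
Since $k\le D$, this proves \eqref{tuple} with $C_1=4D(2m+N+1)$.

\smallskip\noindent
Case (S). Choose $p_i\in\Z^n$ with $2^lv(Q_i)\subset B(p_i,\Lambda_1)$. Condition on all the affine maps in \eqref{series} except $Z_{l,p_1},\dots,Z_{l,p_k}$. By separation, the term with index $(l,p_i)$ vanishes on $v(Q_{i'})$ for $i'\ne i$. So $S_j(Q_i)$ depends only on $Z_{l,p_i}$, and these $k$ variables are conditionally independent.

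Write $Z=Z_{l,p_i}$, and let $Z'$ be its linear part. Up to an additive constant,
\begin{equation*}
(a_i,b_i)=\eta2^{-(r+1)l}\big(Z(2^ly_i-p_i),\ 2^lZ'e_i\big).
\end{equation*}
As a function of $Z$, this has a right inverse of norm at most $C2^{(r+1)l}$. We apply Lemma \ref{pairs} to this single pair and integrate as in case (P). The conditional expectation of $S_j(Q_i)$ is then at most $C(j+1)2^{2\gamma j+C_1l-(s-m)j}$, with $C_1=(r+1)(2m+N+1)$. Multiplying over $i$ gives \eqref{tuple}.
\end{proof}

From now on, $\gamma$ and $\epsilon$ are chosen by Lemma \ref{moment}.

\begin{lem}\label{count}
There are non-random constants $C_2$ and $j_2$ such that the following holds for all $j\ge j_2$, all $h$ and all $k$. If $Y_{j,k}(h)\le1$, then fewer than $C_2k$ cubes are weakly $j$-bad.
\end{lem}

\begin{proof}
Write $l=l_j$, so that $l\le j/2$. If $|F|>2^{-l}$ on a cube, then $|\psi_j(F)|\le2^{-\gamma j-1}$ there for large $j$, by \eqref{decay}. So every weakly $j$-bad cube contains a point at which $|F|\le2^{-l}$.

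Take such points $z,z'$ in two weakly $j$-bad cubes that are not separated. Then $|v(z)-v(z')|\le C2^{-l}$. Since $u=g\circ v-F$, also $|u(z)-u(z')|\le C2^{-l}$. Hence $|z-z'|\le C2^{-l}$. So each weakly $j$-bad cube is separated from all but at most $C_2$ of the weakly $j$-bad cubes, counting itself. Among $C_2k$ such cubes we could therefore choose $k$ pairwise separated ones, and then $Y_{j,k}(h)>1$.
\end{proof}

It remains to find nice positions. Let $\lambda:E\to\R\setminus\{0\}$ be continuous, and let $T\subset\R^m$ be an open ball. Suppose that
\begin{equation}\label{family}
h_t=(u+\lambda t,\ v)\ \text{ is a position for all }t\in T,\quad\text{and put}\quad f=\frac{g\circ v-u}{\lambda}.
\end{equation}
Then $g$ meets $h_t$ if and only if $t\in f(E)$. We write $f_*\mu$ for the image of $\mu$ under $f$.

\begin{lem}\label{nice}
Almost surely, $h_t$ is nice for $g$ for $f_*\mu$-almost every $t\in T$.
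\end{lem}

\begin{proof}
By Lemma \ref{moment}, almost surely $\sum_j\int_TY_{j,1}(h_t)\,dt<\infty$. Fix such a map $g$. For Lebesgue almost every $t\in T$ we have $Y_{j,1}(h_t)\to0$, so there are no weakly $j$-bad cubes for large $j$. Moreover,
\begin{equation*}
|X_j(E)|\le C2^{-\gamma j/2}\,Y_{j,1}(h_t)^{1/2}.
\end{equation*}
Hence $M_j(E)$, as a function of $t$, converges almost everywhere and in $L^2(T)$ to a function $M(t)$. For every continuous function $\rho$ with compact support in $T$,
\begin{equation*}
\int\rho M\,dt=\lim_{j\to\infty}\iint\rho(t)\,\varphi_j\big(\lambda(z)(f(z)-t)\big)\,dt\,d\mu(z)=\int\rho(f)\,|\lambda|^{-m}d\mu.
\end{equation*}
So $M$ is the density of $f_*(|\lambda|^{-m}\mu)$ on $T$. This measure is equivalent to $f_*\mu$. Therefore $f_*\mu$ is absolutely continuous on $T$, and $M(t)>0$ for $f_*\mu$-almost every $t\in T$.
\end{proof}

\section{Proof of the main results}\label{proofs}

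\begin{lem}\label{interior}
In the setting of \eqref{family}, suppose that $k(s-m)>m$ and $D\ge2k-1$. Then, for almost every $g\in\cP_D(n,m)$, $f_*\mu$-almost every point of $T$ is an interior point of $f(E)$.
\end{lem}

\begin{proof}
The density in (P) may be taken positive on any given ball, so it is enough to prove the claim almost surely in case (P). Choose $\theta<s-m$ with $k\theta>m$. Let $T_0$ be a smaller open ball concentric with $T$.

Put $Y(t)=Y_{j,k}(h_t)$. The formula defining $Y$ makes sense for all $t\in\R^m$, and $0\le Y\le C2^{Cj}$ everywhere. Separation depends only on $v$, so the set of tuples in the sum does not depend on $t$. As a function of $t$, each $X_j(Q')$ has Fourier transform supported in $|\xi|\le2^{j+2}\max|\lambda|$. Hence the Fourier transform of $Y$ is supported in $|\xi|\le2^{j+c}$ for a fixed integer $c$. It follows that $Y=Y*\varphi_{j+c}$, and by \eqref{decay},
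\begin{equation*}
\sup_{T_0}Y\le C2^{jm}\int_TY(t)\,dt+C2^{-j}.
\end{equation*}
By Lemma \ref{moment}, the expectation of the right side is at most $C2^{(m-k\theta)j}+C2^{-j}$ for large $j$, and this is summable. So almost surely $\sup_{t\in T_0}Y_{j,k}(h_t)\to0$.

By Lemma \ref{count}, for large $j$ every $h_t$ with $t\in T_0$ has fewer than $C_2k$ cubes that are $j$-bad. Thus $\{h_t:t\in T_0\}$ is controlled by $g$. By Lemma \ref{nice} and Corollary \ref{criterion}, $f_*\mu$-almost every point of $T_0$ is an interior point of $f(E)$. Finally, let $T_0$ increase to $T$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projection}]
Suppose first that $\sigma=0$. Passing to a compact subset, we may assume that \eqref{frostman} holds with $s>m+m/k$. Apply Lemma \ref{interior} with $u=-x$, $v=y$, $\lambda=1$ and arbitrarily large balls $T$. Here $f(x,y)=x+g(y)$. We conclude that $f(E)$ has interior points for almost every $g$.

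For $\sigma>0$ we intersect with a random set, an idea also used in \cite{FJ}. We may assume that $E$ is compact. Let $\Pi$ be dyadic fractal percolation with retention probability $2^{-\sigma}$ in a cube containing $E$. Hawkes' theorem (\cite{Hawkes}; see \cite[Theorem 9.5]{MP}) states the following for a closed subset $A$ of this cube.
\begin{itemize}
\item[(a)] If $\dim A<\sigma$, then $A\cap\Pi=\emptyset$ almost surely.
\item[(b)] If $0<s'<\dim A-\sigma$, then $\dim(A\cap\Pi)>s'$ with positive probability.
\end{itemize}
By (b), $\dim(E\cap\Pi)>m+m/k$ with positive probability. For a closed ball $B$, the condition $B\subset f(E\cap\Pi)$ is closed in $g$ and the percolation configuration, so Fubini's theorem applies. By the case $\sigma=0$, for almost every $g$ there is a ball $B$, with rational center and radius, such that $B\subset f(E\cap\Pi)$ with positive probability. For every $t\in B$, the compact set $E\cap f^{-1}(t)$ then meets $\Pi$ with positive probability. By (a), its dimension is at least $\sigma$.
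\end{proof}

\begin{rem}
The proof shows more when $K$ and $L$ are the supports of measures satisfying \eqref{frostman} with exponents whose sum exceeds $1+1/k$. Taking $\mu$ to be the product measure, we see that $K+g(L)$ is the closure of its interior for almost every $g\in\cP_{2k-1}$.
\end{rem}

For the examples in Theorem \ref{main} we need a quantitative form of Kronecker's theorem. Let $\|\cdot\|$ denote the distance to the nearest integer. We call a polynomial $P(w)=\sum_{\nu=0}^Dp_\nu w^\nu$ \emph{Diophantine} if, for some $c>0$,
\begin{equation*}
\Big|\sum_\nu n_\nu p_\nu\Big|\ge c\,|\mathbf n|^{-D-1}\quad\text{for all }\mathbf n=(n_\nu)\in\Z^{D+1}\setminus\{0\}.
\end{equation*}
By the Borel--Cantelli lemma, almost every $P\in\cP_D$ is Diophantine.

\begin{lem}\label{kronecker}
Let $\kappa=3D^2+10D+7$. Let $P,P_1\in\cP_D$, where $P$ is Diophantine, and let $I$ be a bounded open interval. Then for every large integer $q$ there is $t\in I$ such that
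\begin{equation*}
\big\|q^\kappa\big(tP(i/q)+P_1(i/q)\big)\big\|\le q^{-2}\qquad(i=0,1,\dots,q).
\end{equation*}
\end{lem}

\begin{proof}
Put $\omega=(q^{\kappa-\nu}p_\nu)_{\nu=0}^D$, and define $\omega'$ from $P_1$ in the same way. The number to be estimated is $\sum_\nu(t\omega_\nu+\omega_\nu')i^\nu$. So it is enough to find $t\in I$ such that $t\omega+\omega'$ lies within $\delta=q^{-D-3}$ of $\Z^{D+1}$. For $\mathbf n\ne0$,
\begin{equation*}
|\mathbf n\cdot\omega|=q^{\kappa-D}\Big|\sum_\nu n_\nu q^{D-\nu}p_\nu\Big|\ge c\,q^{\kappa-D^2-2D}|\mathbf n|^{-D-1}.
\end{equation*}
Take a smooth function of integral $1$ supported in the unit ball of $\R^{D+1}$. Rescale it to the ball of radius $\delta$, keeping its integral, and let $\rho$ be its periodization. The Fourier coefficients of $\rho$ are at most $C(1+\delta|\mathbf n|)^{-2D-3}$. Hence
\begin{align*}
\Big|\int_I\rho(t\omega+\omega')\,dt-|I|\Big|
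&\le Cq^{D^2+2D-\kappa}\sum_{\mathbf n\ne0}\frac{|\mathbf n|^{D+1}}{(1+\delta|\mathbf n|)^{2D+3}}\\
&\le Cq^{D^2+2D-\kappa}\delta^{-2D-2}=\frac Cq.
\end{align*}
For large $q$ the integral is positive, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement on sums is Theorem \ref{projection} with $E=K\times L$. For products, choose a compact set $E\subset K\times L$, lying in $\{x>0\}$ or in $\{x<0\}$, which satisfies \eqref{frostman} with $s>1+1/k$. Put $u=0$, $v=y$ and $\lambda=1/x$, so that
\begin{equation*}
h_t(x,y)=(t/x,\,y),\qquad f(x,y)=x\,g(y).
\end{equation*}
Condition \eqref{family} holds, with a suitable $\Lambda$, on every bounded open interval $T$ whose closure does not contain $0$. Countably many such intervals cover $\R\setminus\{0\}$. Since $s>1$, the measure $\mu$ gives no mass to lines, so $f_*\mu(\{0\})=0$ when $g\ne0$. By Lemma \ref{interior}, $K\cdot g(L)$ contains an interval for almost every $g$.

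Next we construct the examples. Put $\alpha=2^{1/(D+1)}$. This is an algebraic number of degree $D+1$, so $(\alpha+w)^D$ is Diophantine by Liouville's inequality. Let $\mathcal Q$ be a sufficiently rapidly increasing sequence of large integers. The set
\begin{equation*}
V=\{w\in[0,1]:\operatorname{dist}(w,q^{-1}\Z)\le q^{-\kappa-3}\text{ for all }q\in\mathcal Q\}
\end{equation*}
has dimension $1/(\kappa+3)\ge1/(23D^2)$; see \cite[Theorem 8.15]{Falconer}. Let $L$ be the perfect kernel of $\{1/(\alpha+w):w\in V\}$. It is a Cantor set of the same dimension.

For $q\in\mathcal Q$ and $0\le i\le q$, put
\begin{equation*}
y_{q,i}=\frac1{\alpha+i/q},\qquad\xi_{q,i}=q^\kappa(\alpha+i/q)^D,
\end{equation*}
and let
\begin{equation*}
U=\bigcup_{q\in\mathcal Q}\ \bigcup_{i=0}^q\,\{x\in\R:\|\xi_{q,i}\,x\|<2q^{-2}\}.
\end{equation*}
The measure of $U\cap[1/2,2]$ is at most $C\sum_{q\in\mathcal Q}q^{-1}$, which is as small as we like. So there is a Cantor set $K\subset[1,2]$ of positive measure such that $x\notin U$ and $1/x\notin U$ for all $x\in K$.

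For $g\in\cP_D$ put $P_g(w)=(\alpha+w)^Dg(1/(\alpha+w))$. The map $g\mapsto P_g$ is a linear automorphism of $\cP_D$, and
$\xi_{q,i}\,g(y_{q,i})=q^\kappa P_g(i/q)$.
For all $y\in L$ and $q\in\mathcal Q$ there is $i$ with $|y-y_{q,i}|\le q^{-\kappa-3}$. For this $i$,
\begin{equation}\label{near}
|\xi_{q,i}\,g(y)-q^\kappa P_g(i/q)|\le C_g\,q^{-3}.
\end{equation}

Let $I$ be a bounded open interval. Apply Lemma \ref{kronecker} with $P=(\alpha+w)^D$, $P_1=-P_g$ and a large $q\in\mathcal Q$. By \eqref{near}, we obtain $t\in I$ with $t-g(L)\subset U$. Hence $t\notin K+g(L)$, which proves (1).

For almost every $g$ the polynomial $P_g$ is Diophantine. Suppose that $0\notin I$, and apply the lemma with $P=P_g$ and $P_1=0$. We obtain $t\in I$ with $t\,g(L)\subset U$. Hence $1/t\notin K\cdot g(L)$, which proves (2).
\end{proof}

\section{Other cases}\label{other}

We first consider three or more factors, as in the first problem of \cite[section 7]{T1}.

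\begin{thm}
Let $K_1,\dots,K_p\subset\R$ be Cantor sets with $\sum_i\dim K_i>1$. If $D$ is large, then for almost every $(g_2,\dots,g_p)\in\cP_D^{\,p-1}$ both
\begin{equation*}
K_1+g_2(K_2)+\dots+g_p(K_p)\quad\text{and}\quad K_1\cdot g_2(K_2)\cdots g_p(K_p)
\end{equation*}
contain an interval.
\end{thm}

\begin{proof}
Dropping the last sets if necessary, we may assume that $\sum_{i<p}\dim K_i\le1$. Let $A,B\subset\R$ be infinite compact sets and let $g$ be a non-constant polynomial, so that $\dim g(B)=\dim B$. Marstrand's theorem \cite{Marstrand} states that almost every projection to a line of a planar Borel set of dimension $s$ has dimension $\min\{1,s\}$. We apply it to
\begin{equation*}
A\times g(B)\quad\text{and}\quad\{(xw,x):x\in A\setminus\{0\},\ w\in g(B)\}.
\end{equation*}
For almost every $c\in\R$, the sets $A+c\,g(B)$ and $A\cdot(g(B)+c)$ have dimension at least $\min\{1,\dim A+\dim B\}$. By Fubini's theorem, the same bound holds for $A+g(B)$ and $A\cdot g(B)$ for almost every $g\in\cP_D$.

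By induction, for almost every $(g_2,\dots,g_{p-1})$ the sum and the product of the first $p-1$ sets have dimension at least $\sum_{i<p}\dim K_i$. Now apply Theorem \ref{main} to each of these two sets and $K_p$.
\end{proof}

The next statement shows that ``almost every'' in Theorem \ref{main} cannot be replaced by ``generic'' in the sense of Baire.

\begin{thm}\label{baire}
There exist Cantor sets $K,L$ of dimension $1$ such that, for every $D$ and a residual set of $g\in\cP_D$, both $K+g(L)$ and $K\cdot g(L)$ have empty interior. Moreover, $K\cap g(L)=\emptyset$ for every polynomial $g$ with rational coefficients.
\end{thm}

\begin{proof}
Let $L$ be a Cantor set of dimension $1$ and measure zero. Consider the sets $t-g(L)$ and $\{t/w:w\in g(L),\ w\ne0\}$, where $t$ and the coefficients of $g$ are rational. Their union is null. Let $K$ be a Cantor set of positive measure in its complement. Taking $t=0$ gives the last claim. For each rational $t\ne0$, the condition $t\notin(K+g(L))\cup(K\cdot g(L))$ is open in $g$ and holds for all rational $g$. Intersecting over $t$ gives the residual set.
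\end{proof}

\section{Connection with stable intersections of two Cantor sets}\label{intersections}

Hunt, Kan and Yorke \cite{HKY} and Kraft \cite{Kraft} determined the thicknesses that force two interleaved Cantor sets to intersect in a Cantor set. Theorem \ref{projection}, applied to $(-K)\times L$, gives a counterpart in terms of dimension. Let $0<\sigma<\dim K+\dim L-1$. Then, for large $D$ and almost every $g\in\cP_D$, we have
\begin{equation*}
\dim\big(K\cap(g(L)-t)\big)\ge\sigma
\end{equation*}
for all $t$ in some interval.

To pass from translations to arbitrary smooth perturbations, we use the fact that Lemma \ref{key} tolerates a growing number of bad cubes.

\begin{proof}[Proof of Theorem \ref{stable}]
Put $m=n=d$ and $N=2d$. Choose a compact set $E\subset K\times L$ satisfying \eqref{frostman} with $s>d$. Let $W$ be a closed cube containing $K$, and let $T$ be an open ball containing the closed $1$-neighborhood of $L-K$. Let $\cH$ consist of the maps
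\begin{equation*}
h(x,y)=(\Phi(x)+t,\ y),\qquad t\in T,\quad\|\Phi-\mathrm{id}\|_{C^R(W)}\le\tfrac12,
\end{equation*}
where the norm is chosen so that it bounds the Lipschitz constant. These maps are positions, with $\Lambda$ independent of $R\ge1$.

Let $g$ be the random map \eqref{series}. For small $\eta$ it is a $C^r$ diffeomorphism, as close to the identity as we like, and $|g(y)-y|\le1$. Fix $\theta\in(0,s-d)$ and take $\gamma,\epsilon$ from Lemma \ref{moment}. They do not depend on $\eta$ or $R$. Choose an integer
\begin{equation*}
R\ge\frac{2d(d+3)}{\gamma\epsilon}.
\end{equation*}

We show that $\cH$ is almost surely controlled by $g$. A bounded subset of $C^R(W)$ has a $\delta$-net in the uniform metric with at most $\exp(C\delta^{-d/R})$ elements \cite{KT}. So $\cH$ has a $2^{-(d+3)j}$-net $\cH_j\subset\cH$ with at most $\exp(C2^{\gamma\epsilon j/2})$ elements. Put $k_j=\lfloor2^{\gamma l_j/2}/C_2\rfloor$. For large $j$, Lemma \ref{moment} gives
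\begin{equation*}
\mathbb P\big(Y_{j,k_j}(h')>1\text{ for some }h'\in\cH_j\big)\le\exp(C2^{\gamma\epsilon j/2})\,2^{-\theta jk_j}.
\end{equation*}
Since $k_j$ is comparable to $2^{\gamma\epsilon j/2}$, the right side is summable. By Lemma \ref{count}, almost surely, for large $j$ every $h'\in\cH_j$ has at most $2^{\gamma l_j/2}$ weakly $j$-bad cubes.

Replacing $h\in\cH$ by the nearest $h'\in\cH_j$ changes each $X_j(Q')$ by at most $C2^{(d+1)j}2^{-(d+3)j}$. This is less than $2^{-\gamma j-1}$ for large $j$. So every $j$-bad cube of $h$ is weakly $j$-bad for $h'$, and $\cH$ is controlled by $g$.

Now apply Lemma \ref{nice} to $h_t(x,y)=(x+t,y)$. Here $f(x,y)=g(y)-x$ takes its values in $T$. So almost surely there is $t\in T$ such that $h_t$ is nice for $g$. By Corollary \ref{criterion}, $g$ meets $(\Phi(x)+t,y)$ whenever $\Phi$ is sufficiently $C^R$-close to the identity. Thus $G=g-t$ has the required property.

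Finally, let $K,L$ be as in Theorem \ref{baire}, and let $G$ be a $C^r$ diffeomorphism of $\R$. By an arbitrarily $C^r$-small change on a fixed compact set, we obtain a diffeomorphism $G_1$ that agrees with a rational polynomial on $L$. Then $K\cap G_1(L)=\emptyset$. The map $\Phi=G\circ G_1^{-1}$ is $C^r$-close to the identity, and $\Phi(K)\cap G(L)=\emptyset$.
\end{proof}

\section{Open problems}\label{open}

Our results leave the following questions unanswered.
\begin{enumerate}
\item Let $D(\delta)$ be the least degree for which the first conclusion of Theorem \ref{main} holds for all pairs with $\dim(K\times L)>1+\delta$. We have shown that $c\,\delta^{-1/2}\le D(\delta)\le2/\delta+1$ for small $\delta$. What is the true order of $D(\delta)$?
\item The set $L$ in our examples is very irregular. If $K$ and $L$ are Ahlfors regular and $\dim K+\dim L>1$, does $K+g(L)$ contain an interval for almost every quadratic polynomial $g$?
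\item How small can $R$ be in Theorem \ref{stable}? We know only that $R>r$ is necessary in general.
\end{enumerate}

\end{document}
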